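\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\widetilde}

\title[Stability of mKdV breathers]{A conserved eigenvalue and the stability of
modified KdV breathers in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alejo and Mu\~noz that breathers of the
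modified Korteweg-de Vries (mKdV) equation are $H^1$ stable, with linear bounds
on the error and on the derivatives of the shifts. The proof rests on an
inequality at fixed time: if a real potential has the spectral eigenvalue of a
breather and almost the same mass, then its squared distance to the breathers is
controlled by its excess of mass plus energy. This follows from one real,
nonsingular Darboux transformation and a differential inequality on the unit
sphere. No complex-valued solutions, scattering data or bootstrap arguments are
needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns real-valued solutions of the focusing modified
Korteweg-de Vries (mKdV) equation
\begin{equation}\label{mKdV}
u_t+(u_{xx}+u^3)_x=0,\qquad (t,x)\in\R^2.
\end{equation}
Its Cauchy problem in the energy space $H^1(\R)$ was solved by Kenig, Ponce and
Vega \cite{KPV}. Besides solitons, \eqref{mKdV} has localized solutions that
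oscillate as they travel, found by Wadati \cite{W}.

\begin{defn}\label{defB}
Given $\al,\bt>0$, put $\delta:=\al^2-3\bt^2$ and $\ga:=3\al^2-\bt^2$. The
breather with shifts $x_1,x_2\in\R$ is the solution
\begin{equation}\label{breather}
B(t,x;\al,\bt,x_1,x_2):=2\sqrt2\,\partial_x\arctan\Big(\frac\bt\al\,
\frac{\sin(\al(x+\delta t+x_1))}{\cosh(\bt(x+\ga t+x_2))}\Big).
\end{equation}
\end{defn}

Alejo and Mu\~noz proved that breathers are stable in $H^2$ \cite{AM1}, and later
in $H^1$ \cite{AM2}. Our aim is a simple proof of the second result.

\begin{thm}[Alejo-Mu\~noz \cite{AM2}]\label{T1}
For all $\al,\bt>0$ there are $\eta_0,A_0,C>0$, depending only on $\al$ and
$\bt$, with the following property. Let $0<\eta<\eta_0$, and let $u$ be the
solution of \eqref{mKdV} with data $u_0\in H^1(\R)$ such that
\[
\|u_0-B(0,\cdot;\al,\bt,0,0)\|_{H^1}\le\eta .
\]
Then one can find smooth functions $x_1,x_2:\R\to\R$ for which
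\begin{gather}
\sup_{t\in\R}\|u(t)-B(t,\cdot;\al,\bt,x_1(t),x_2(t))\|_{H^1}\le A_0\eta,
\label{F1}\\
\sup_{t\in\R}\big(|x_1'(t)|+|x_2'(t)|\big)\le CA_0\eta. \label{F2}
\end{gather}
\end{thm}

The proof in \cite{AM2} removes the breather by two B\"acklund transformations,
lets the small remainder evolve, and then inverts both transformations. The
intermediate state is a perturbed complex soliton, which blows up along a
sequence of times. These times need a separate argument, and a permutability
theorem is needed to show that the remainder is real. That paper also treats
complex solitons and asymptotic stability, which we do not discuss.

\medskip

The idea of transferring stability through a nonlinear transformation appears in
Merle-Vega \cite{MV}. It was developed for B\"acklund transformations by
Mizumachi-Pelinovsky \cite{MP}, Hoffman-Wayne \cite{HW} and Contreras-Pelinovsky
\cite{CP}. The most general result in this direction, and the closest to this
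paper, is due to Koch and Tataru \cite{KT}. They prove the stability of all
multisolitons of the cubic Schr\"odinger and complex mKdV equations, breathers
included, in $H^s$ for $s>-\frac12$. Their proof uses trace formulas for the
transmission coefficient and a detailed regularity theory for the maps that add
and remove solitons.

\medskip

We borrow from \cite{KT} the principle that a conserved energy should be
minimized by multisolitons among potentials with prescribed eigenvalues; see
Killip-Visan \cite{KV} for a related approach to KdV. The Darboux transformation
we use is the classical two-fold one, see e.g.\ \cite{MS}. Its effect on mass and
energy is also known: it agrees with the trace formulas and is computed in
\cite{AM2}. Shen, Wu and Yang \cite{SWY} recently combined identities of the same
kind with a compactness argument for the derivative Schr\"odinger equation.

\medskip

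What we add is a way to dispense with the analysis of the removal and addition
maps. There are three observations.
\begin{enumerate}
\item The transformation is encoded by one function $D$ with positive real part,
on which it acts as $D\mapsto1/D$. It is therefore never singular, and it undoes
itself. The changes of mass and energy are integrals of explicit derivatives, so
the transformed potential never has to be evolved in time.
\item The direction of a solution of the spectral problem obeys an ODE on the
unit sphere. One energy estimate for this ODE shows that, if the transformed
potential is small, then the original one is close to a breather.
\item The resulting Lyapunov functional is smooth, nonnegative, and zero at the
breather. By Taylor's formula it is $O(\eta^2)$ at time zero. Thus no estimate on
the transformed initial data is required.
\end{enumerate}
Apart from textbook analysis and the fact that \eqref{breather} solves
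\eqref{mKdV}, the only result used without proof is the $H^1$ Cauchy theory
(Theorem \ref{Cauchy}).

\medskip

Section \ref{S2} collects elementary facts about breather profiles. The
transformation is introduced in Section \ref{S3}, and Section \ref{S4} proves the
inequality at fixed time. Section \ref{S5} is about the eigenvalue, and Theorem
\ref{T1} is proved in Section \ref{S6}. Two identities are checked in Appendix
\ref{App}.

\section{Breather profiles}\label{S2}

We work with $q:=u/\sqrt2$, which satisfies
\begin{equation}\label{qeq}
q_t+q_{xxx}+6q^2q_x=0 .
\end{equation}
Its mass and energy are
\[
M[q]:=\int_\R q^2,\qquad E[q]:=\int_\R(q_x^2-q^4).
\]
Potentials $q$ are always real-valued. The scaling parameters are combined into
$m:=\bt+i\al$, with $\al,\bt>0$. Constants $C$ depend only on $m$, and are uniform
for $m$ in compact subsets of this open quadrant.

\begin{defn}
For $\xi\in\R^2$ write $y_1:=x+\xi_1$, $y_2:=x+\xi_2$, and set
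\[
b_m[\xi]:=2\,\partial_x\arctan\Big(\frac\bt\al\,\frac{\sin\al y_1}{\cosh\bt y_2}\Big),
\qquad d_m(q):=\inf_{\xi\in\R^2}\|q-b_m[\xi]\|_{H^1}.
\]
\end{defn}

Thus $B(t,\cdot;\al,\bt,x_1,x_2)=\sqrt2\,b_m[(x_1+\delta t,x_2+\ga t)]$. The
profile is unchanged when $\xi$ moves by an element of
$\Lambda:=\frac{2\pi}\al\Z\times\{0\}$.

\begin{lem}\label{prof}
For $m,m'$ in a compact subset of the quadrant, $q\in H^1(\R)$ and
$\xi,\xi'\in\R^2$,
\begin{equation}\label{lip}
d_{m'}(q)\le d_m(q)+C|m-m'|,\qquad
\|b_m[\xi]-b_m[\xi']\|_{H^1}\le C|\xi-\xi'|.
\end{equation}
Moreover, for each fixed $m$ there is $C$ such that
\begin{equation}\label{inv}
\min\{1,\dist(\xi-\xi',\Lambda)\}\le C\|b_m[\xi]-b_m[\xi']\|_{H^1}.
\end{equation}
\end{lem}

\begin{proof}
The map $(m,\xi)\mapsto b_m[\xi]\in H^1$ is smooth. Every profile is a translate
of one with $\xi\in[0,2\pi/\al]\times\{0\}$, a compact set. This gives
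\eqref{lip}.

Suppose that \eqref{inv} fails with $C=k$ for a pair $\xi^k,\xi'^k$, for every
$k\ge1$. By translation and periodicity we may assume that $\xi^k\to\xi$ and
$|\xi_1^k-\xi_1'^k|\le\pi/\al$. Then $b_m[\xi'^k]\to b_m[\xi]\ne0$. Since profiles
tend weakly to zero when the second shift goes to infinity, $\xi'^k$ is bounded.
A subsequence converges to some $\xi'$ with $b_m[\xi']=b_m[\xi]$. Integrating in
$x$, we find
\[
\frac{\sin\al(x+\xi_1)}{\cosh\bt(x+\xi_2)}
=\frac{\sin\al(x+\xi_1')}{\cosh\bt(x+\xi_2')} .
\]
The asymptotics as $x\to+\infty$ force $\xi-\xi'\in\Lambda$, hence $\xi'=\xi$.
Now divide $b_m[\xi^k]-b_m[\xi'^k]$ by $|\xi^k-\xi'^k|$ and pass to a subsequence.
We obtain a unit vector $(c_1,c_2)$ with
$(c_1\partial_{\xi_1}+c_2\partial_{\xi_2})b_m[\xi]=0$. After integration in $x$,
this reads $c_1\al\cos\al y_1\equiv c_2\bt\sin\al y_1\tanh\bt y_2$, which is
impossible.
\end{proof}

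\section{Darboux transformation for mKdV}\label{S3}

Let $q\in H^1_{\rm loc}(\R)$. In a suitable basis, the spectral problem of
Zakharov-Shabat \cite{ZS,W,AKNS} is the following system for $\psi=(f,g)$:
\begin{equation}\label{ZS}
f_x=-iqf+\frac m2\,g,\qquad g_x=\frac m2\,f+iqg .
\end{equation}
A nonzero solution is of class $C^1$ and vanishes nowhere. If there is one in
$L^2(\R;\Com^2)$, we call it an \emph{eigenfunction}, and we call $m$ an
\emph{eigenvalue} of $q$.

\begin{defn}\label{defD}
For a nonzero solution $\psi$ of \eqref{ZS}, define $\rho>0$ and the unit vector
$n\in\R^3$ (the Hopf vector of $\psi$) by
\[
|f|^2=\rho(1+n_3),\qquad |g|^2=\rho(1-n_3),\qquad f\bar g=\rho(n_1+in_2).
\]
Set $D:=\rho(\al+i\bt n_3)$, so that $\re D>0$, and write $w:=D_x/D=r+is$ with
$r,s$ real. The transform of $(q,\psi)$ is
\[
\wt q:=q+2s,\qquad
\wt\psi=(\wt f,\wt g):=\Big(\frac{\bar g}{D},-\frac{\bar f}{\overline D}\Big).
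\]
\end{defn}

From \eqref{ZS} we have
\begin{equation}\label{quad}
\begin{gathered}
(|f|^2)_x=\rho(\bt n_1+\al n_2),\qquad (|g|^2)_x=\rho(\bt n_1-\al n_2),\\
(f\bar g)_x=-2iqf\bar g+\rho(\bt-i\al n_3).
\end{gathered}
\end{equation}
Hence, with $e_1=(1,0,0)$,
\begin{equation}\label{sphere}
\rho_x=\bt n_1\rho,\qquad
n_x=\bt(e_1-n_1n)+\al(0,-n_3,n_2)+2q\,(n_2,-n_1,0),
\end{equation}
and
\begin{equation}\label{wn}
D_x=\al\bt f\bar g,\qquad w=\al\bt\,\frac{n_1+in_2}{\al+i\bt n_3},\qquad
s=\sigma(n):=\al\bt\,\frac{\al n_2-\bt n_1n_3}{\al^2+\bt^2n_3^2}.
\end{equation}
Since $2qn_2\ge-\frac\bt2n_2^2-\frac2\bt q^2$, the first component of $n$
satisfies
\begin{equation}\label{mono}
(n_1)_x=\bt(n_2^2+n_3^2)+2qn_2\ \ge\ \frac\bt2(n_2^2+n_3^2)-\frac2\bt q^2 .
\end{equation}

\begin{lem}\label{invol}
The function $\wt\psi$ solves \eqref{ZS} with potential $\wt q$ and the same $m$.
The quantities associated with it satisfy
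\begin{equation}\label{tilde}
\wt D=\frac1D,\qquad \wt\rho=\frac1{\rho(\al^2+\bt^2n_3^2)},\qquad
q=\wt q+2\sigma(\wt n).
\end{equation}
\end{lem}

\begin{proof}
Note that $2is-w=-\bar w$ and $mD+\bar m\overline D=2\al\bt|g|^2$. Therefore, by
\eqref{ZS} and \eqref{wn},
\[
\wt f_x+i\wt q\wt f=\frac{\bar m\bar f}{2D}-\bar w\,\frac{\bar g}D
=\frac{\bar f}{2|D|^2}\big(\bar m\overline D-2\al\bt|g|^2\big)
=-\frac m2\,\frac{\bar f}{\overline D}=\frac m2\,\wt g .
\]
The symmetry $(f,g,q)\mapsto(g,f,-q)$ of \eqref{ZS} conjugates $D$ and sends
$(\wt f,\wt g,\wt q)$ to $(-\wt g,-\wt f,-\wt q)$. So it turns this equation into
the one for $\wt g$. Finally, $\wt\rho=\rho/|D|^2$ and $\wt n_3=-n_3$. Hence
$\wt D=1/D$, and $\sigma(\wt n)=\wt s=-s$.
\end{proof}

Breathers are transforms of the zero potential. Indeed, for $q=0$ and
$\zeta:=\bt y_2+i\al y_1$, a solution of \eqref{ZS} is
\begin{equation}\label{free}
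f=\frac{e^{\zeta/2}+ie^{-\zeta/2}}{\sqrt2},\qquad
g=\frac{e^{\zeta/2}-ie^{-\zeta/2}}{\sqrt2}.
\end{equation}
For this solution $\rho=\cosh\bt y_2$, $D=\al\cosh\bt y_2+i\bt\sin\al y_1$, and
$n$ equals
\begin{equation}\label{nfree}
n[\xi]:=\Big(\tanh\bt y_2,\ \frac{\cos\al y_1}{\cosh\bt y_2},\
\frac{\sin\al y_1}{\cosh\bt y_2}\Big).
\end{equation}
Since $s=\partial_x\arg D$, Lemma \ref{invol} gives the following.

\begin{cor}\label{bre}
We have $b_m[\xi]=2\sigma(n[\xi])$. The transform of \eqref{free} is an
eigenfunction of $b_m[\xi]$ with eigenvalue $m$. Transforming $b_m[\xi]$ with this
eigenfunction gives the zero potential.
\end{cor}

\section{Eigenvalues versus breathers}\label{S4}

In this section there is no time variable. We assume that $q\in H^1(\R)$ has the
eigenvalue $m$, with eigenfunction $\psi$, and we write $v:=\wt q$.

\begin{prop}\label{trace}
We have $v\in H^1(\R)$, and
\begin{equation}\label{ME}
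M[v]=M[q]-4\bt,\qquad E[v]=E[q]-\frac43\bt\ga .
\end{equation}
\end{prop}

\begin{proof}
Integrating \eqref{mono} and using $|n_1|\le1$, we get $n_2,n_3\in L^2$. Then
$(n_1)_x\in L^1$, so $n_1$ has limits at $\pm\infty$. These limits have modulus
one because $1-n_1^2\in L^1$. As $\rho_x=\bt n_1\rho$ and $\rho\in L^1$, we
conclude that
\begin{equation}\label{limits}
n\to\mp e_1,\qquad r\to\mp\bt,\qquad\rho\to0\qquad\text{as }x\to\pm\infty .
\end{equation}

Next we derive equations for $r$ and $s$. Let $c:=\frac12(\bt^2-\al^2)$ and
\[
K:=\al\bt\,\frac{\bt-i\al n_3}{\al+i\bt n_3}
=c+\frac{|m|^2}2\,\frac{\overline D}D,\qquad h:=\ima K,\qquad p:=q+s .
\]
The first expression for $K$ shows that $\re K=|w|^2$ and $|h|\le C|n_3|$. The
second shows that $K_x=-2is(K-c)$. By \eqref{quad} and \eqref{wn},
\[
w_x=-w^2-2iqw+K=-2ipw+ih .
\]
Taking real and imaginary parts,
\begin{equation}\label{rsh}
r_x=2ps,\qquad s_x=h-2pr,\qquad h_x=-2s(r^2+s^2-c).
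\end{equation}
Here $r$ is bounded and $s,h,p\in L^2$. Hence $s$, $p$ and $v$ belong to $H^1$.

Since $v=p+s$ and $q=p-s$, \eqref{rsh} yields $v^2-q^2=4ps=2r_x$ and
\begin{align*}
(v_x^2-v^4)-(q_x^2-q^4)&=4p_xs_x-8ps(p^2+s^2)\\
&=\Big(4ph-4p^2r+\frac43r^3-4cr\Big)_x .
\end{align*}
Integrate these two identities, using \eqref{limits} and $p(\pm\infty)=0$. The
results are $-4\bt$ and $-\frac83\bt^3+8c\bt=-\frac43\bt\ga$.
\end{proof}

\begin{prop}\label{rigid}
If $M[v]\le\bt/4$, then there is $\xi\in\R^2$ such that
\begin{equation}\label{rig}
\|q-v-b_m[\xi]\|_{H^1}\le C\|v\|_{L^2}.
\end{equation}
\end{prop}

\begin{proof}
Put $\nu:=\wt n$. It solves the equation for $n$ in \eqref{sphere}, with potential
$v$. By \eqref{tilde} and \eqref{limits}, $\wt\rho\to\infty$ as $|x|\to\infty$. So
$\wt\rho$ has a minimum at some point $x_0$, and $\nu_1(x_0)=0$. By \eqref{mono}
we have $(\nu_1)_x\ge-\frac2\bt v^2$, whence
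\begin{equation}\label{half}
\nu_1\ge-\tfrac12\ \text{ on }[x_0,\infty),\qquad
\nu_1\le\tfrac12\ \text{ on }(-\infty,x_0].
\end{equation}
Take $\xi_2=-x_0$, and choose $\xi_1$ so that $\nu^0:=n[\xi]$ agrees with $\nu$ at
$x_0$. The difference $z:=\nu-\nu^0$ vanishes at $x_0$ and solves
\begin{equation}\label{zeq}
z_x=-\bt(\nu_1\nu-\nu_1^0\nu^0)+\al(0,-z_3,z_2)+2v\,(\nu_2,-\nu_1,0).
\end{equation}
As $\nu$ and $\nu^0$ are unit vectors,
\[
(\nu_1\nu-\nu^0_1\nu^0)\cdot z=(\nu_1+\nu^0_1)(1-\nu\cdot\nu^0)
=\tfrac12(\nu_1+\nu_1^0)|z|^2 .
\]
Consequently
\[
\big|(|z|^2)_x+\bt(\nu_1+\nu^0_1)|z|^2\big|\le4|v||z| .
\]
The weight $\omega:=1+e^{-2\bt|x-x_0|}$ takes values in $[1,2]$, and it satisfies
$\omega_x=\bt(\nu_1^0\mp1)\omega$ where $\pm(x-x_0)>0$. On these two half-lines,
\eqref{half} gives
\[
\pm(\omega|z|^2)_x\le\omega\big(-\bt(1\pm\nu_1)|z|^2+4|v||z|\big)
\le-\frac\bt4|z|^2+\frac{32}\bt v^2 .
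\]
Integrating from $x_0$, we obtain $\|z\|_{L^2}^2\le128\,\bt^{-2}M[v]$. Then
\eqref{zeq} implies $\|z\|_{H^1}\le C\|v\|_{L^2}$.

Finally, by \eqref{tilde} and Corollary \ref{bre},
\[
q-v-b_m[\xi]=2\big(\sigma(\nu)-\sigma(\nu^0)\big).
\]
The function $\sigma$ is smooth on $\R^3$, and $\nu$, $\nu^0$, $\nu^0_x$ are
bounded. So the right-hand side is at most $C\|z\|_{H^1}$ in $H^1$.
\end{proof}

We can now state the inequality behind Theorem \ref{T1}. Define
\[
H(q,m):=M[q]+E[q]-4\bt-\frac43\bt(3\al^2-\bt^2).
\]
By Corollary \ref{bre} and Proposition \ref{trace},
\begin{equation}\label{zero}
M[b_m[\xi]]=4\bt,\qquad H(b_m[\xi],m)=0 .
\end{equation}

\begin{cor}\label{key}
If $q\in H^1(\R)$ has the eigenvalue $m$ and $M[q]-4\bt\le\min\{1,\bt/4\}$, then
\[
d_m(q)^2\le C\,H(q,m).
\]
In particular, $H(q,m)\ge0$.
\end{cor}

\begin{proof}
By \eqref{ME}, $M[v]\le\min\{1,\bt/4\}$. Since
$\|v\|_{L^\infty}^2\le\frac12\|v\|_{H^1}^2$, we have
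\[
H(q,m)=\|v\|_{H^1}^2-\int_\R v^4\ge\frac12\|v\|_{H^1}^2 .
\]
On the other hand, $d_m(q)\le C\|v\|_{H^1}$ by \eqref{rig}.
\end{proof}

\section{Dynamics of the eigenvalue}\label{S5}

Fix $m_0=\bt+i\al$, and let $b^0:=b_{m_0}[0]$. System \eqref{ZS} can be written as
$L_q\psi=\frac m2\psi$, where
\[
L_q(f,g):=(g_x-iqg,\ f_x+iqf).
\]
The first lemma is the usual perturbation theory of a simple eigenvalue; compare
\cite[Lemma 3.1]{MP}.

\begin{lem}\label{pert}
There is a smooth map $q\mapsto m(q)$, defined near $b^0$ in $L^2(\R)$, such that
$m(b^0)=m_0$ and $L_q\psi=\frac12m(q)\psi$ has a nonzero solution
$\psi\in H^1(\R;\Com^2)$.
\end{lem}

\begin{proof}
Integration by parts shows that $L_q$ is symmetric for the bilinear form
$\langle\psi,\phi\rangle:=\int_\R(\psi_1\phi_1-\psi_2\phi_2)$. Let $\psi^0\in H^1$
be the eigenfunction of $b^0$ from Corollary \ref{bre}. It spans the kernel of
$T:=L_{b^0}-\frac{m_0}2$, because the Wronskian of two eigenfunctions is constant
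and integrable, hence zero. An explicit primitive (see Appendix \ref{App}) gives
\begin{equation}\label{simple}
\langle\psi^0,\psi^0\rangle=-\frac4{\al\bt m_0}\ne0 .
\end{equation}
We apply the Implicit Function Theorem to the equations
\[
L_q\psi-\frac m2\psi=0,\qquad\langle\psi-\psi^0,\psi^0\rangle=0
\]
at $(q,\psi,m)=(b^0,\psi^0,m_0)$. Their derivative in $(\psi,m)$ is
\[
H^1\times\Com\ni(\phi,\mu)\longmapsto
\Big(T\phi-\frac\mu2\psi^0,\ \langle\phi,\psi^0\rangle\Big)\in L^2\times\Com .
\]
The operator $L_0-\frac{m_0}2:H^1\to L^2$ is invertible, since its symbol has
determinant $k^2+m_0^2/4\ne0$ for $k\in\R$. Multiplication by $b^0$ is compact
from $H^1$ to $L^2$. Thus the derivative is Fredholm of index zero. If
$(\phi,\mu)$ lies in its kernel, pairing the first component with $\psi^0$ gives
$\mu=0$, by \eqref{simple}. Then $\phi$ is a multiple of $\psi^0$, and
\eqref{simple} gives $\phi=0$. So the derivative is invertible.
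\end{proof}

We need the following standard facts. They follow from the local theory of
\cite{KPV}, which is obtained by contraction, and from the conservation laws.

\begin{thm}[Kenig, Ponce and Vega \cite{KPV}]\label{Cauchy}
Equation \eqref{qeq} is globally well-posed in $H^1(\R)$, and $M$ and $E$ are
conserved. For each $\tau>0$, the solution map from $H^1$ to
$C([-\tau,\tau];H^1)$ is Lipschitz on bounded sets. If the data belong to
$H^\infty:=\bigcap_kH^k$, then $q\in C(\R;H^k)$ for every $k$.
\end{thm}

The second lemma is the classical isospectrality of the flow \cite{W,AKNS}.

\begin{lem}\label{iso}
Let $q$ solve \eqref{qeq} with $q(0)\in H^\infty$. If $m$ is an eigenvalue of
$q(0)$, then it is an eigenvalue of $q(t)$ for all $t\in\R$.
\end{lem}

\begin{proof}
Write \eqref{ZS} as $\psi_x=U\psi$. With $P:=m^2+2q^2$, put
\[
V:=\begin{pmatrix}i(q_{xx}+qP)&-\frac m2P-imq_x\\[2pt]
-\frac m2P+imq_x&-i(q_{xx}+qP)\end{pmatrix}.
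\]
Equation \eqref{qeq} implies (see Appendix \ref{App})
\begin{equation}\label{ZC}
U_t-V_x+UV-VU=0 .
\end{equation}
For each $x$, solve the linear ODE $\psi_t=V\psi$, starting from an eigenfunction
of $q(0)$. The solution is smooth in $(t,x)$. On bounded time intervals $V$ is
bounded uniformly in $x$, so $\psi(t)$ is a nonzero element of $L^2$. By
\eqref{ZC}, $R:=\psi_x-U\psi$ satisfies $R_t=VR$. Since $R$ vanishes at $t=0$, it
vanishes identically.
\end{proof}

\section{Stability of breathers}\label{S6}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Let $q=u/\sqrt2$ and $q_0=q(0)$, so that $\|q_0-b^0\|_{H^1}<\eta$. We take $\eta_0$
small, depending only on $m_0$.

\medskip

\emph{Step 1: the Lyapunov functional.} By Lemma \ref{pert},
\[
F(\varphi):=H(\varphi,m(\varphi))
\]
is a smooth function of $\varphi$ near $b^0$ in $H^1(\R)$. By \eqref{zero}, both
$F(\varphi)$ and $M[\varphi]-4\re m(\varphi)$ vanish at $\varphi=b^0$. So the
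hypotheses of Corollary \ref{key} hold for $(\varphi,m(\varphi))$ in a
neighborhood of $b^0$, and $F\ge0$ there. It follows that $F'(b^0)=0$. By Taylor's
formula,
\begin{equation}\label{taylor}
F(q_0)\le C\eta^2,\qquad|m(q_0)-m_0|\le C\eta .
\end{equation}

\emph{Step 2: distance to the profiles.} Suppose first that $q_0\in H^\infty$, and
let $m^*:=m(q_0)$. By Lemma \ref{iso}, $m^*$ is an eigenvalue of $q(t)$ for every
$t$. Since $M$ and $E$ are conserved, Corollary \ref{key} applies to $(q(t),m^*)$
and gives
\[
d_{m^*}(q(t))^2\le C\,H(q(t),m^*)=C\,F(q_0)\le C\eta^2 .
\]
By \eqref{lip} and \eqref{taylor},
\begin{equation}\label{orb}
\sup_{t\in\R}d_{m_0}(q(t))\le C\eta .
\end{equation}
For general $q_0\in H^1$, approximate $q_0$ by $H^\infty$ data. Continuity of the
flow at each fixed $t$ gives \eqref{orb} with the same constant.

\medskip

\emph{Step 3: the shifts.} For $a\in\R^2$, let
$b(t;a):=b_{m_0}[a+(\delta t,\ga t)]$, which solves \eqref{qeq}. By \eqref{orb},
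for each $k\in\Z$ there is $a_k\in\R^2$ with $\|q(k)-b(k;a_k)\|_{H^1}\le C\eta$.
All these functions lie in a fixed bounded subset of $H^1$. So the Lipschitz bound
of Theorem \ref{Cauchy} gives
\begin{equation}\label{unit}
\|q(t)-b(t;a_k)\|_{H^1}\le C\eta\qquad\text{for }k\le t\le k+1,
\end{equation}
with $C$ independent of $k$. In particular
$\|b(k+1;a_k)-b(k+1;a_{k+1})\|_{H^1}\le C\eta$, and \eqref{inv} yields
$\dist(a_{k+1}-a_k,\Lambda)\le C\eta$. Adding elements of $\Lambda$ to
$a_{\pm1},a_{\pm2},\dots$ in turn, we arrange that
\[
|a_{k+1}-a_k|\le C\eta\qquad\text{for all }k\in\Z .
\]
Fix a smooth $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$, and
define
\[
(x_1(t),x_2(t)):=a_k+\chi(t-k)\,(a_{k+1}-a_k),\qquad k\le t\le k+1 .
\]
These functions are smooth, and $|x_1'|+|x_2'|\le C\eta$. Estimate \eqref{F1}
follows from \eqref{unit} and \eqref{lip}. Taking $A_0\ge1$, we also have
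\eqref{F2}.
\end{proof}

\begin{rem}
The same argument gives an $L^2$ bound, also contained in \cite{KT}. The functional
$M[\varphi]-4\re m(\varphi)$ is smooth near $b^0$ in $L^2$. It is nonnegative
there, by \eqref{ME} and density. Using it in place of $F$, together with
\eqref{rig}, we obtain
\[
\sup_{t\in\R}\ \inf_{\xi\in\R^2}\|q(t)-b_{m_0}[\xi]\|_{L^2}\le C\|q_0-b^0\|_{L^2}
\]
for every $q_0\in H^1(\R)$ close enough to $b^0$ in $L^2$.
\end{rem}

\appendix

\section{Proof of \texorpdfstring{\eqref{simple} and \eqref{ZC}}{two identities}}
\label{App}

For \eqref{simple}, take $\xi=0$ and $m=m_0$ in \eqref{free}. Then
\[
f^2=\sinh mx+i,\qquad g^2=\sinh mx-i,\qquad D=\al\cosh\bt x+i\bt\sin\al x .
\]
Since $g^2(-x)=-f^2(x)$ and $\overline D(-x)=D(x)$,
\[
\overline{\langle\psi^0,\psi^0\rangle}
=\int_\R\Big(\frac{g^2}{\overline D^2}-\frac{f^2}{D^2}\Big)
=-2\int_\R\frac{f^2}{D^2}.
\]
Let $N:=\al\sinh\bt x-\bt\cos\al x$. Then
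\begin{align*}
N_xD-ND_x
&=\al\bt\big[(\al+i\bt)(1+\cosh\bt x\sin\al x)+(\bt-i\al)\sinh\bt x\cos\al x\big]\\
&=\al\bt\bar m\,f^2 .
\end{align*}
As $N/D\to\pm1$ at $\pm\infty$, we get $\int_\R f^2/D^2=2/(\al\bt\bar m)$. This
proves \eqref{simple}.

\medskip

For \eqref{ZC}, write
\[
U=\begin{pmatrix}-iq&\frac m2\\ \frac m2&iq\end{pmatrix},\qquad
V=\begin{pmatrix}V_1&V_2\\V_3&-V_1\end{pmatrix}.
\]
The off-diagonal entries of $UV-VU$ are
\begin{align*}
-2iqV_2-mV_1&=-2mqq_x-imq_{xx}=(V_2)_x,\\
2iqV_3+mV_1&=-2mqq_x+imq_{xx}=(V_3)_x .
\end{align*}
So the left-hand side of \eqref{ZC} is diagonal. It is traceless, and its first
entry is
\[
-iq_t-(V_1)_x+\frac m2(V_3-V_2)=-i(q_t+q_{xxx}+6q^2q_x)=0 .
\]

\end{document}
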